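\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\def\vec{\mathbf}

\title{Rigid Origami Can Lock, Even with Extra Creases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}
A rigid origami is a sheet of flat panels that move only by turning about their common creases.
Akitaya, Demaine, Horiyama, Hull, Ku and Tachi~\cite{hard} asked which crease patterns can fold in this way, and proved that the question is NP-hard.
When a pattern does not fold rigidly, designers have a standard remedy: they add creases.
The justification is a count.
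A triangulated pattern with $n$ interior and $b$ boundary vertices has $3n+b-3$ fold angles subject to $3n$ equations, so it should have $b-3$ degrees of freedom~\cite{Tachi}, and $b$ can be made as large as we like.
However, the equations are singular at the unfolded state, and a count says nothing about which states are connected to one another.
This leaves two questions.
\begin{description}
\item[Leaving the unfolded state]
Is every triangulated crease pattern with $b\ge4$ rigidly foldable, and in how many ways?
\item[Reaching a target]
Can every piecewise linear folded state be reached by a rigid folding motion, once finitely many suitable creases are added?
\end{description}

Both questions are understood for a single vertex~\cite{vertices,KM,PS,SW}.
For many vertices, the closest work on the first is by Chen and Santangelo~\cite{CS}.
They derived the second-order equations at the unfolded state.
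For $b=4$ they gave numerical and partial analytic evidence that the folding branches are classified by choosing whether each interior vertex pops up or pops down.

On the second question, Demaine and Mitchell~\cite{DM} and Demaine, Devadoss, Mitchell and O'Rourke~\cite{DDMO} proved that every such state of a polygon can be reached if creases may roll through the paper, which uses infinitely many crease lines.
We recall from Demaine's lectures~\cite{course} the question of whether finitely many suffice when the target does not touch itself.
There are reasons to expect that they do.
Finite refinement unlocks planar hinged figures~\cite{hinged}, and extra creases let a rigid shopping bag collapse~\cite{bag}.
The bellows theorem~\cite{bellows} gives an obstruction that survives refinement, but only for closed surfaces, and Eppstein's locked smooth sheets~\cite{Eppstein} have holes.

We answer both questions.
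Our main result is that the answer to the second is no.
\emph{There is a folded state of a square, with $25$ creases and no self-touching, that cannot move at all, whatever finite set of creases is added} (Theorem~\ref{thm:locked}).
The boundary of the square is free, and the result holds even if the paper may pass through itself.

The answer to the first question is yes for all convex paper.
Near the unfolded state, the configuration space of \emph{every} triangulated pattern is a union of $2^n$ balls of dimension $b-3$, one for each choice of up or down at the interior vertices (Theorem~\ref{thm:sheets}).
A generic triangulated pattern folds using all of its creases exactly when it has no separating triangle, and for $b=4$ it then has exactly $2^n$ branches (Theorem~\ref{thm:generic}).
This proves the classification proposed in~\cite{CS}.
So extra creases always let a flat sheet start to fold, but they need not let a folded sheet start to unfold.
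Both results rest on one fact about a sheet with clamped boundary (Lemma~\ref{lem:clamp}).

\subsection{Mathematical Model}
Throughout, the paper $M\subset\R^2$ is a convex polygon.

\begin{definition}[Crease Pattern]
A \emph{crease pattern} $G$ is a subdivision of $M$ into finitely many polygonal faces.
Its \emph{creases} are the edges not contained in $\partial M$.
It is \emph{triangulated} if it is a simplicial triangulation of $M$; we then write $n$ and $b$ for the numbers of interior and boundary vertices.
A \emph{separating triangle} is a $3$-cycle that encloses a vertex.
\end{definition}

\begin{definition}[Configuration and Motion]
A \emph{configuration} of $G$ is a continuous map $f:M\to\R^3$ that is an isometry on each face.
It is \emph{embedded} if it is injective.
A \emph{rigid folding motion} is a continuous path of configurations.
\end{definition}

Up to a rigid motion of space, a configuration is determined by its fold angles $\rho$.
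Let $\vec u_1,\dots,\vec u_d$ be the unit directions of the creases at an interior vertex, in counterclockwise order, and let $R_i(\rho_i)$ be the rotation by $\rho_i$ about $\vec u_i$.
A vector of fold angles comes from a configuration if and only if
\begin{equation}\label{eq:closure}
R_1(\rho_1)\cdots R_d(\rho_d)=I
\end{equation}
at every interior vertex~\cite{BH}.
Configurations near the unfolded state are embedded, because $M$ is convex and their derivatives are uniformly close to that of the inclusion.

\begin{definition}[Rigid Foldability \cite{hard}]
A pattern is \emph{rigidly foldable using all creases} if some embedded motion from the unfolded state makes every fold angle strictly monotone.
It is \emph{rigidly foldable with optional creases} if this holds for some nonempty subset of its creases, the others staying unfolded.
\end{definition}

\subsection{Extra Creases}
\begin{definition}[Locked State]
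A \emph{refinement} of $G$ is a crease pattern each of whose faces lies in a face of $G$.
A configuration $f$ of $G$ is \emph{locked under refinement} if, for every refinement $G'$, all configurations of $G'$ sufficiently close to $f$ are congruent to $f$.
\end{definition}

A refinement may put new vertices anywhere: inside faces, on old creases, or on the boundary.
If $f$ is locked, then along any motion of $G'$ the set of times at which the configuration is congruent to $f$ is both open and closed.
Hence a nonplanar locked state cannot be reached from the unfolded state.
This also rules out finite sequences of motions with different crease patterns, since these have a common refinement.

\section{Near-Flat Origami Basics}
In this section $G$ is triangulated.
A \emph{height function} is a continuous function $h:M\to\R$ that is affine on each triangle.
In polar coordinates $(R,\theta)$ near a vertex $v$ we have $h=h(v)+R\,\varphi_v(\theta)$.
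Put
\[
\kappa_v(h)=\int\bigl(\varphi_v'^2-\varphi_v^2\bigr)\,d\theta ,
\]
where the integral is over the directions that point from $v$ into $M$.
On the graph of $\varepsilon h$, the face angles at $v$ add up to
\[
\int\frac{\sqrt{1+\varepsilon^2(\varphi_v^2+\varphi_v'^2)}}{1+\varepsilon^2\varphi_v^2}\,d\theta
=\int d\theta+\frac{\varepsilon^2}{2}\kappa_v(h)+O(\varepsilon^4).
\]
The angles of each triangle add up to $\pi$ for every $\varepsilon$.
Summing over all vertices, including those on the boundary, therefore gives
\begin{equation}\label{eq:sum}
\sum_v\kappa_v(h)=0 .
\end{equation}

\subsection{A Clamped Sheet}
We use Wirtinger's inequality in two forms.
If $\varphi$ vanishes at both ends of an interval of length at most $\pi$, then $\int\varphi'^2\ge\int\varphi^2$, strictly so if the length is less than $\pi$ and $\varphi\ne0$.
The inequality also holds on the full circle if $\int\varphi=0$, with equality only for combinations of $\cos\theta$ and $\sin\theta$.

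\begin{lemma}[Clamping]\label{lem:clamp}
If $h=0$ on $\partial M$ and $\kappa_v(h)\ge0$ at every interior vertex, then $h=0$.
\end{lemma}
\begin{proof}
The angle of $M$ at a boundary vertex is at most $\pi$, so $\kappa_v(h)\ge0$ there too.
By~\eqref{eq:sum}, every $\kappa_v(h)$ is zero.
Suppose $h\neq0$, and let $v$ be an extreme point of the convex hull of the triangles on which $h$ is not identically zero.
Then $h(v)=0$, since $v$ lies on $\partial M$ or in a triangle where $h$ vanishes.
The function $\varphi_v$ is nonzero, is supported in an interval of length less than $\pi$, and vanishes at the ends of that interval.
So $\kappa_v(h)>0$, a contradiction.
\end{proof}

The case where all interior $\kappa_v$ vanish is essentially Connelly's theorem that a triangulated convex polygon with pinned boundary is second-order rigid~\cite{Connelly80,CG}.
Section~\ref{sec:start} needs the one-sided form.

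\subsection{An Interior Vertex}
For a crease $e$, let $r_e$ be the jump in the normal derivative of $h$ across $e$.
This is the fold angle of the graph of $h$ to first order.
The jumps of $\nabla h$ around an interior vertex $v$ cancel, so the values of $r$ at $v$ lie in
\[
V_v=\Bigl\{r\in\R^d:\ \sum_i r_i\vec u_i=0\Bigr\}.
\]
Conversely, since $M$ is simply connected, an $r$ satisfying this condition at all interior vertices comes from a height function, unique up to an affine function.

The signature in the next lemma is known~\cite{KM,CS}; we include a short proof.

\begin{lemma}\label{lem:vertex}
At an interior vertex,
\[
\kappa_v=-\sum_{i<j}r_ir_j\det(\vec u_i,\vec u_j),
\]
which is $-2$ times the signed area of the closed polygon with sides $r_1\vec u_1,\dots,r_d\vec u_d$.
There is a linear isomorphism $(\lambda_v,N_v):V_v\to\R\times\R^{d-3}$ such that $\kappa_v=|N_v|^2-\lambda_v^2$, and such that $\lambda_v$ and $\sum_ir_i$ have the same sign wherever $\kappa_v=0$.
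\end{lemma}
\begin{proof}
Let $\theta_i$ be the direction of $\vec u_i$.
Then $\varphi_v''+\varphi_v$ consists of point masses $r_i$ at the $\theta_i$.
Hence $\sum r_i=\int\varphi_v$ and $\kappa_v=-\sum r_j\varphi_v(\theta_j)$.
Adding an affine function to $h$ does not change $\kappa_v$, so we may assume that $\varphi_v=0$ on the sector before $\theta_1$.
Then $\varphi_v(\theta_j)=\sum_{i<j}r_i\sin(\theta_j-\theta_i)$, which gives the formula.

By Wirtinger's inequality, $\kappa_v$ is positive definite on the hyperplane $\sum r_i=0$ of $V_v$.
All sector angles are less than $\pi$, so $V_v$ contains a vector with positive entries.
Its polygon is convex and counterclockwise, so it has $\kappa_v<0$.
Thus $\kappa_v$ is nondegenerate with exactly one negative direction, and the hyperplane separates the two halves of the cone $\kappa_v\le0$.
\end{proof}

Writing the rotations in~\eqref{eq:closure} as unit quaternions and taking the imaginary part, we see that for small $\rho$ this equation has the form
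\begin{equation}\label{eq:quat}
\frac12\sum_i\rho_i\vec u_i+\frac14\sum_{i<j}\rho_i\rho_j\,\vec u_i\times\vec u_j+O(|\rho|^3)=0 .
\end{equation}
The first sum is horizontal and the second is vertical.
We therefore call $r$, or its height function, a \emph{second-order folding} if at every interior vertex it lies in $V_v$ and has $\kappa_v=0$.

\section{Triangulated Crease Patterns are Rigidly Foldable}\label{sec:start}
A \emph{pop assignment} $\sigma$ gives a sign $\sigma_v=\pm1$ to each interior vertex.
A configuration \emph{obeys} $\sigma$ if, at each interior vertex $v$, the sum of the fold angles is zero or has sign $\sigma_v$.
Every configuration obeys at least one pop assignment.

\begin{theorem}[Structure at the Unfolded State]\label{thm:sheets}
Let $G$ be any triangulated crease pattern on convex paper.
There are a neighborhood of the unfolded state in the space of configurations modulo rigid motions, and an analytic map $z$ from it to $\R^{b-3}$ vanishing at the unfolded state, with the following property.
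For every pop assignment $\sigma$ and every sufficiently small $z_0$, exactly one configuration in the neighborhood obeys $\sigma$ and has $z=z_0$.
This configuration is a Lipschitz function of $z_0$.

In particular, $G$ is rigidly foldable with optional creases if and only if $b\ge4$.
\end{theorem}
\begin{proof}
Let $H$ be the space of height functions vanishing at three fixed corners of $M$.
It has dimension $n+b-3$.
Let $z(h)\in\R^{b-3}$ list the heights of the other boundary vertices.

We first treat second-order foldings.
Define $\Psi_\sigma:H\to\R^n\times\R^{b-3}$ by
\[
\Psi_\sigma(h)=\Bigl(\bigl(\lambda_v(h)-\sigma_v|N_v(h)|\bigr)_v,\ z(h)\Bigr).
\]
For $u=h-h'$, the triangle inequality gives
\begin{equation}\label{eq:bilip}
\|\Psi_\sigma(h)-\Psi_\sigma(h')\|_1\ \ge\ \sum_v\max\bigl\{0,\ |\lambda_v(u)|-|N_v(u)|\bigr\}+\|z(u)\|_1 .
\end{equation}
If the right side vanishes, then $u$ is zero on $\partial M$ and $\kappa_v(u)\ge0$ at all interior vertices, so $u=0$ by Lemma~\ref{lem:clamp}.
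By homogeneity and compactness, the right side is at least $c\|u\|$ for some $c>0$.

Now we treat the exact equations.
At a vertex $v$, the horizontal part of~\eqref{eq:quat} defines an analytic manifold tangent to $V_v$.
On this manifold the vertical part is $-\kappa_v/4$ plus higher-order terms.
By the Morse lemma, it equals $(\tilde\lambda_v^2-|\tilde N_v|^2)/4$ for smooth coordinates $(\tilde\lambda_v,\tilde N_v)$ whose differential at $0$ is $(\lambda_v,N_v)$.
A small nonzero solution at $v$ has direction close to the cone $\kappa_v=0$, so by Lemma~\ref{lem:vertex} the sum of its fold angles has the sign of $\tilde\lambda_v$.
Hence~\eqref{eq:closure} and the sign condition at $v$ together say that $\tilde\lambda_v=\sigma_v|\tilde N_v|$.

Taken over all vertices, there are $2n$ horizontal equations in $3n+b-3$ fold angles.
The kernel of their linear parts is $H$, so these linear parts are independent.
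Their solutions thus form an analytic manifold, which we parameterize by a neighborhood of $0$ in $H$, with differential the identity at $0$.
This defines $z$ on configurations.
Define $\tilde\Psi_\sigma$ like $\Psi_\sigma$, using $\tilde\lambda_v$ and $\tilde N_v$.
On a ball of radius $\varepsilon$ we have $\tilde\lambda_v(h)-\tilde\lambda_v(h')=\lambda_v(u)+O(\varepsilon\|u\|)$, and likewise for $\tilde N_v$.
So~\eqref{eq:bilip} holds for $\tilde\Psi_\sigma$ with error $O(\varepsilon\|u\|)$, and $\tilde\Psi_\sigma$ is bi-Lipschitz on a small ball.
By invariance of domain its image contains a neighborhood of $0$.
The required configuration is $\tilde\Psi_\sigma^{-1}(0,z_0)$.

If $b=3$, the unfolded state is therefore isolated.
If $b\ge4$, it is not, and the curve selection lemma gives a nonconstant analytic arc of configurations starting there.
On a short initial piece of this arc, each fold angle is identically zero or strictly monotone.
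\end{proof}

\begin{remark}\label{rem:second}
The map $\Psi_\sigma$ is injective and positively homogeneous, so by invariance of domain it is a bijection.
For each $\sigma$ and $z_0$, exactly one second-order folding has $z=z_0$ and $\sigma_v\lambda_v\ge0$ for all $v$.
\end{remark}

Different pop assignments give the same configuration when the vertices at which they differ remain unfolded.
For generic patterns, only separating triangles force this to happen.

\begin{theorem}[Using All Creases]\label{thm:generic}
Let $G$ be triangulated, with $b\ge4$ and with vertex coordinates algebraically independent over $\mathbb Q$.
Then $G$ is rigidly foldable using all creases if and only if it has no separating triangle.
In that case every pop assignment is obeyed by such a motion.
If also $b=4$, the configurations near the unfolded state form exactly $2^n$ analytic curves through it, with distinct tangents.
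\end{theorem}

For $b=4$, the proof needs only that $M$ is a quadrilateral and that the interior coordinates are algebraically independent over the field generated by the corner coordinates.
So the paper may be a square.
We use two lemmas.

\begin{lemma}\label{lem:contract}
Let $G$ be a triangulation with $b=4$, $n\ge1$ and no separating triangle.
Then $G$ has an edge $uv$, with $u$ interior, whose contraction is again a triangulation with no separating triangle.
\end{lemma}
\begin{proof}
Every $3$-cycle bounds a face, so interior vertices have degree at least $4$, and contracting an edge at an interior vertex gives a triangulation.
It suffices to find such an edge that lies on no $4$-cycle enclosing a vertex.
Among the $4$-cycles that enclose a vertex, let $C$ bound a minimal region.
It has no chord on its outside, since such a chord would form a separating triangle with two edges of $C$.

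Suppose two vertices $u,v$ enclosed by $C$ are adjacent.
A $4$-cycle through $uv$ then bounds a proper subregion of the region of $C$, and so encloses no vertex.

Otherwise $C=vav'c$ encloses a single vertex $u$, adjacent to all four of its vertices.
The pairs $v,v'$ and $a,c$ cannot both have a common neighbor outside $C$.
If they did, planarity would force these neighbors to coincide, and $G$ would contain an octahedron, whose outer triangle is separating.
Say $v,v'$ have no such neighbor.
Then each $4$-cycle through $uv$ bounds the union of two faces.
\end{proof}

Call a drawing \emph{good} if every nonzero second-order folding has $r_e\neq0$ on every crease.
By compactness of the unit sphere, goodness is preserved under small perturbations.

\begin{lemma}\label{lem:good}
Every triangulation with $b=4$ and no separating triangle has a good drawing in any given convex quadrilateral.
\end{lemma}
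\begin{proof}
We use induction on $n$; for $n=0$ there is only one crease.
Contract $u$ into $v$ as in Lemma~\ref{lem:contract}, and take a good drawing of the result $G'$.
Let $a,c$ be the common neighbors of $u$ and $v$, and let $\vec u_a,\vec u_c$ be their directions from $v$.
After a perturbation these are not parallel.
Let $S$ be the sector between them, say counterclockwise from $\vec u_a$ to $\vec u_c$, that contains the other edges inherited from $u$.
Draw $u$ at $v+\varepsilon\vec d$, where $\vec d=\alpha'\vec u_a+\gamma'\vec u_c$ is a unit vector near the bisector of $S$, so that $\alpha'\gamma'\ne0$.
For small $\varepsilon>0$ all triangles are correctly oriented, and this is a drawing of $G$.

The second-order equations depend only on the crease directions, so they have a limit as $\varepsilon\to0$.
By compactness, it suffices to choose $\vec d$ so that no nonzero solution $r$ of the limit equations has a zero entry.
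Given $r$, define $r'$ on $G'$ by adding the values on merged creases, and dropping those that merge into the boundary.
Then $r'$ is a second-order folding of $G'$.
Indeed, if $v$ is interior, its polygon from Lemma~\ref{lem:vertex} is obtained by gluing the polygons of $u$ and $v$ along their common side, and signed areas add.

Put $s=r_{uv}$.
The equations at $u$ read
\begin{equation}\label{eq:split}
r_{ua}=\alpha+s\alpha',\qquad r_{uc}=\gamma+s\gamma',\qquad
s^2\alpha'\gamma'\det(\vec u_a,\vec u_c)=J .
\end{equation}
Here $\alpha,\gamma$ are the values that close the polygon of $u$ when $s=0$, and $-J/2$ is the area of that polygon.
These three numbers depend only on $r'$.
If $r'=0$ they vanish, and then $r=0$.
So $r'\ne0$, and $r'$ has no zero entry.

Normalize the height function of $r'$ to vanish at $v,a,c$.
By Lemma~\ref{lem:vertex}, applied to $\varphi_v|_S$ extended by zero, $J=\int_S(\varphi_v'^2-\varphi_v^2)$.
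Since $\deg u\ge4$, the interior of $S$ contains a crease.
So $J>0$ if $S$ has angle less than $\pi$.
Otherwise $v$ is interior and $\kappa_v(r')=0$.
The complementary sector then contains a crease because $\deg v\ge4$ in $G$, and the same argument gives $J<0$.
In both cases $s\neq0$.

By~\eqref{eq:split}, $(s\alpha')^2$ and $(s\gamma')^2$ equal $J/\det(\vec u_a,\vec u_c)$ times $\alpha'/\gamma'$ and $\gamma'/\alpha'$, respectively.
Consider $r_{ua}$, $r_{uc}$ and, when these edges are creases, $r_{va}=r'_{va}-r_{ua}$ and $r_{vc}=r'_{vc}-r_{uc}$.
Each can vanish for at most one value of $\alpha'/\gamma'$, and that value depends only on the line spanned by $r'$.
There are finitely many such lines by Remark~\ref{rem:second}.
So all but finitely many choices of $\vec d$ work.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
The creases inside a separating triangle stay unfolded near the unfolded state, by Theorem~\ref{thm:sheets} with $b=3$.
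So assume there is no separating triangle.

Let $b=4$, and consider first a good drawing.
The $2^n$ second-order foldings with $z=1$ from Remark~\ref{rem:second} are distinct, because each has $\lambda_v\neq0$ for all $v$.
Each such $h$ is a nonsingular solution of the equations $\kappa_v=0$, $z=1$.
Indeed, a vector $u$ in the kernel of the Jacobian has $z(u)=0$, and at each $v$ it is $\kappa_v$-orthogonal to the nonzero null vector given by $h$.
Since $\kappa_v$ is nondegenerate with one negative direction, $\kappa_v(u)\ge0$, and Lemma~\ref{lem:clamp} gives $u=0$.

Thus the $n$ quadrics $\kappa_v$ have $2^n$ isolated common zeros in $\C P^n$.
The degrees of the irreducible components of an intersection of $n$ quadrics add up to at most $2^n$~\cite[Section 12.3]{Fulton}, so there are no other zeros.
For each crease $e$, the resultant of the $\kappa_v$ and the linear form $r_e/|e|$ is therefore nonzero.
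This resultant is a rational function of the vertex coordinates with rational coefficients.
By Lemma~\ref{lem:good}, every generic drawing is good.

In a good drawing, substitute $th$ with $z(h)=1$ into the $n$ exact vertical equations and divide by $t^2$.
The implicit function theorem extends each of the $2^n$ solutions to an analytic curve of configurations on which every fold angle has nonzero derivative.
The curve for $\sigma$ obeys $\sigma$ when $t>0$ and $-\sigma$ when $t<0$.
By Theorem~\ref{thm:sheets}, there are no other configurations nearby.

For $b>4$, we extend $G$ to a square.
Choose a finite, closely spaced set of directions that includes the four axis directions and the outer normals of $M$.
Place a vertex in each direction on a circle of large rational radius $R$ about the origin.
Join it to its two neighbors on the circle and to the one or two vertices of $M$ that are extreme in its direction.
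Join each corner of the square $[-2R,2R]^2$ to the circle vertices in its closed quadrant.
The result is a triangulation in which each new $3$-cycle bounds a face.
Perturb the circle vertices to make it generic, apply the case $b=4$, and restrict the motions to $M$.
\end{proof}

\section{Rigid Folding with Extra Creases is Not Universal}
\begin{theorem}[A Locked Square]\label{thm:locked}
There is a triangulated crease pattern on a square, with $12$ vertices and $25$ creases, that has a nonplanar embedded configuration $f$ which is locked under refinement.
No rigid folding motion with finitely many creases takes the unfolded square to $f$, even if self-intersection is allowed.
\end{theorem}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.75,every node/.style={font=\small,inner sep=1.5pt}]
\fill[gray!20] (1,0)--(0,1)--(-1,0)--(0,-1)--cycle;
\foreach \r in {0,90,180,270}{
 \begin{scope}[rotate=\r]
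  \draw[thick] (2.2,0.85)--(-0.85,2.2);
  \draw (0,-1)--(2.2,0.85)--(1,0)--(0,1);
 \end{scope}}
\draw (-1,0)--(1,0);
\foreach \x in {-1,0.12,0.45,1}{\draw (0,0.7)--(\x,0)--(0,-0.7);}
\draw (0,0.7)--(0,1) (0,-0.7)--(0,-1);
\node[right] at (2.2,0.85) {$\vec a_0$};
\node[above] at (-0.85,2.2) {$\vec a_1$};
\node[left] at (-2.2,-0.85) {$\vec a_2$};
\node[below] at (0.85,-2.2) {$\vec a_3$};
\node at (1.03,0.22) {$\vec b_0$};
\node at (-0.22,1.03) {$\vec b_1$};
\node at (-1.03,-0.22) {$\vec b_2$};
\node at (0.22,-1.03) {$\vec b_3$};
\node at (-0.03,0.1) {$\vec x_1$};
\node at (0.56,0.1) {$\vec x_2$};
\node at (-0.1,0.47) {$\vec y_+$};
\node at (-0.1,-0.47) {$\vec y_-$};
\end{tikzpicture}
\caption{The crease pattern, with the core shaded and the collar white. Thin triangles are widened for legibility.}
\label{fig:pattern}
\end{figure}

The pattern consists of two gadgets (Figure~\ref{fig:pattern}): a square \emph{core} and a \emph{collar} around it.
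We write points of the paper in bold lower case and their images in capitals, with indices modulo $4$.
The gadgets interact through the quantity
\[
D=|B_0-B_2|^2+|B_1-B_3|^2 ,
\]
which measures how far the core is open.
Near $f$, the core does not let $D$ increase and the collar does not let it decrease.

Extra creases allow the old edges to bend, so that their endpoints come closer together.
We show that this effect is quadratically smaller on creases than on boundary edges.
We also design the collar so that shortening its boundary edges forces $D$ to increase in proportion, which the core cannot accommodate.

\subsection{The Gadgets}
\subsubsection{Folded Creases}
For a configuration $g$ of a refinement of $G$, the \emph{slack} of an edge $e=uv$ of $G$ is
\[
s_e=|u-v|-|g(u)-g(v)|\ge0 .
\]
Let $s$ be the total slack of the boundary edges of $G$.
The next lemma follows an idea of Connelly~\cite{Connelly80} for closed convex surfaces: an edge between two faces in different planes is held straight by them.
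Here the boundary is free, so we need a quantitative version.

\begin{lemma}[Folded Creases are Stiff]\label{lem:stiff}
Let $f$ be a configuration of a triangulated pattern $G$ in which no two triangles sharing a crease are coplanar.
For each refinement $G'$ there is a constant $C$ such that every configuration $g$ of $G'$ close enough to $f$ satisfies
\[
s_e\le Cs^2\qquad\text{for every crease $e$ of $G$.}
\]
If $s=0$, then $g$ is an isometry on each triangle of $G$.
\end{lemma}
\begin{proof}
We may assume that $G'$ is triangulated.
Constants depend only on $f$ and $G'$.
For a triangle $F$ of $G$, let $\omega_F$ be the largest absolute fold angle of $g$ in the interior of $F$, and let $\omega=\max_F\omega_F$.
For an edge $e$ of $G$, let $\gamma_e$ be the largest distance from a point of $g(e)$ to the line through its endpoints.
These quantities tend to $0$ as $g\to f$.
We prove three estimates.

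First, $s_e$ and $\gamma_e^2$ are within constant factors of each other.
The path $g(e)$ has segments of fixed lengths $\ell_i$, making small angles $\psi_i$ with its chord.
So $s_e=\sum\ell_i(1-\cos\psi_i)$, while $\gamma_e$ is comparable to $\max\psi_i$.

Second, $\omega_F=O(\max_{e\subset F}\gamma_e)$.
Choose coordinates in which $g$ is the identity on one small triangle of $F$.
On each other small triangle of $F$, the map $g$ is a product of boundedly many rotations about lines in the horizontal plane, by angles at most $\omega_F$.
To first order these move points vertically, so
\begin{equation}\label{eq:horizontal}
\text{the horizontal part of $g(x)$ is }x+O(\omega_F^2)\qquad(x\in F).
\end{equation}
If the estimate failed, there would be a sequence $g\to f$ with $\omega_F>0$ and $\gamma_e/\omega_F\to0$ on all three sides of $F$.
Along a subsequence, the fold angles inside $F$ divided by $\omega_F$ converge to some $r\ne0$.
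By~\eqref{eq:quat}, $r$ is a second-order folding of $F$, and the vertical part of $g$ divided by $\omega_F$ converges to its height function $h$.
Since $\gamma_e/\omega_F\to0$, the function $h$ is affine on each side of $F$.
As $F$ is a triangle, subtracting an affine function makes $h$ vanish on $\partial F$.
Lemma~\ref{lem:clamp} now gives $r=0$, a contradiction.

Third, $\gamma_e=O(\omega^2)$ if $e=uv$ is a crease, say between $F$ and $F'$.
In the coordinates above, let $\vec n_F$ be a horizontal unit normal to $e$.
By~\eqref{eq:horizontal}, $(g(x)-g(u))\cdot\vec n_F=O(\omega^2)$ for $x\in e$.
The same holds for the corresponding vector $\vec n_{F'}$.
As $g\to f$, these two vectors tend to the normals to $f(e)$ within the planes of $f(F)$ and $f(F')$, which are linearly independent.
Hence $g(e)$ lies within $O(\omega^2)$ of a line, and so within $O(\omega^2)$ of its chord.

Together the estimates give $\omega=O(\sqrt s+\omega^2)$.
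Since $\omega$ is small, $\omega=O(\sqrt s)$.
For a crease we obtain $s_e=O(\gamma_e^2)=O(\omega^4)=O(s^2)$, and $s=0$ gives $\omega=0$.
\end{proof}

\subsubsection{Core Gadget}
We first fix the parameters.
Let $\xi_1=0.01$ and $\xi_2=0.02$.
For $\tau>0$, writing $u=10^4\tau$, put
\begin{equation}\label{eq:delta}
\delta(\tau)=1-\frac{\bigl(\xi_1\xi_2+(1-\xi_2+\xi_1)\tau\bigr)^2}{(\xi_1^2+\tau)(\xi_2^2+\tau)}
=1-\frac{(2+0.99u)^2}{(1+u)(4+u)},
\qquad
\Gamma(\tau)=(1+\tau)(1+\delta(\tau)).
\end{equation}
At $\tau=0.005$, $0.01$ and $0.02$, the values of $1-\delta$ are $2652.25/2754$, $101/104$ and $40000/41004$.
Thus
\[
\Gamma(0.005)>1.042,\qquad \Gamma(0.01)<1.04,\qquad \Gamma(0.02)>1.044 .
\]
Let $\tau_0$ minimize $\Gamma$ on $[0.005,0.02]$.
It is an interior point, and it is a strict local minimum because $\Gamma$ is a nonconstant rational function.
Define $w$ and $Q>0$ by
\begin{equation}\label{eq:Q}
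w=\delta(\tau_0),\qquad Q^2+w=\frac{(1+w)(w+\tau_0)}{2w}.
\end{equation}
The inequality $\delta(\tau)>\tau$ is equivalent to $u^2-194u<10396$, which holds for $0<u\le200$.
Also $1+w<\Gamma(\tau_0)<1.04$.
With~\eqref{eq:Q}, which then gives $(1-w)/2<Q^2<1$, we obtain
\[
0.005<\tau_0<w<0.04,\qquad \tfrac23<Q<1 .
\]

The \emph{core} is the square with corners $\vec b_0=(1,0)$, $\vec b_1=(0,1)$, $\vec b_2=(-1,0)$, $\vec b_3=(0,-1)$, and with interior vertices $\vec x_i=(\xi_i,0)$ and $\vec y_\pm=(0,\pm Q)$.
It has $13$ creases: the path $\vec b_2\vec x_1\vec x_2\vec b_0$, the segments from the four vertices of this path to both $\vec y_+$ and $\vec y_-$, and the segments $\vec y_+\vec b_1$ and $\vec y_-\vec b_3$.

For $\tau$ near $\tau_0$ we fold it in two steps.
Write $t=\sqrt\tau$ and $\delta=\delta(\tau)$.

\emph{Step 1: a crimp.}
Identify space with $\C\times\R$, with origin $O$, and set $Y_\pm=(0,\pm\sqrt{Q^2-\tau})$.
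With $\chi=\arg(\xi_1+it)-\arg(\xi_2+it)$, place the path in the plane $\C\times\{0\}$ at
\[
B_2=-1+it,\qquad X_1=\xi_1+it,\qquad X_2=(\xi_2+it)e^{2i\chi},\qquad B_0=(1+it)e^{2i\chi}.
\]
The distances to $Y_\pm$ are correct.
So are the lengths along the path, since $X_2$ is the mirror image of $\xi_2+it$ in the line $OX_1$.
After multiplication by $e^{-i\chi}$, the points $B_0$ and $B_2$ are mirror images in the imaginary axis.
Also $e^{i\chi}$ is a positive multiple of $\xi_1\xi_2+\tau+it(\xi_2-\xi_1)$.
Therefore
\[
\tfrac12|B_0-B_2|=\operatorname{Re}\bigl((1+it)e^{i\chi}\bigr)=\sqrt{1-\delta}.
\]
The midpoint $O'$ of $B_0B_2$ satisfies $|OO'|^2=\delta+\tau$.

\emph{Step 2: the tips.}
Identify the perpendicular bisector plane of $B_0B_2$ with a second copy of $\C$, with origin $O'$, so that $Y_\pm=\pm\sqrt{Q^2-\tau}-i\sqrt{\delta+\tau}$.
In this plane set
\[
B_1=Y_+/\zeta,\qquad B_3=Y_-/\zeta,\qquad\text{where }\ \zeta=\frac{Q+i\sqrt\delta}{1+i\sqrt\delta}.
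\]
Then $|B_1|^2=|B_3|^2=1+\delta$, so all four sides $B_jB_{j+1}$ have length $\sqrt2$.
Also $|B_1-Y_+|=|B_3-Y_-|=1-Q$.
We have thus defined a configuration of the core.
On the core, $f$ is this configuration for $\tau=\tau_0$.

Since $|B_1-B_3|^2=4(Q^2-\tau)/|\zeta|^2$, we have $D=8-4(1+\delta)(\delta+\tau)/(Q^2+\delta)$.
Put $D_0=8(1-w)$.
Equation~\eqref{eq:Q} says that $2wQ^2=\Gamma(\tau_0)-1-w^2$, and it follows that
\begin{equation}\label{eq:D}
D_0-D=4\,\frac{\Gamma(\tau)-\Gamma(\tau_0)+(\delta-w)^2}{Q^2+\delta}.
\end{equation}
In particular $D=D_0$ in $f$, where both diagonals have length $2q$ with $q=\sqrt{1-w}$.

\begin{lemma}\label{lem:core-embedded}
On the core, $f$ is embedded, and no two triangles sharing a crease are coplanar.
The points $X_1,X_2$ lie in the interior of the tetrahedron $B_0B_2Y_+Y_-$.
\end{lemma}
\begin{proof}
We have $0.07<t<0.15$.
With $\theta=\arctan(\xi_1/t)$, concavity of $\arctan$ gives $0<\chi<\theta<0.15$.
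In Step~1, the arguments of $B_2,X_1,X_2,B_0$ are
\[
\pi-\arctan t,\qquad \frac\pi2-\theta,\qquad \frac\pi2-\theta+\chi,\qquad \arctan t+2\chi .
\]
The first segment of the path lies on the line $\operatorname{Im}=t$, while $X_2$ and $B_0$ lie above this line.
The modulus strictly increases along the other two segments.
The argument increases along the second segment and decreases along the third.
So the path is simple, it turns at $X_1$ and $X_2$, and none of its segments is collinear with $O$.
The six triangles joining the path to $Y_\pm$ therefore form an embedded surface, with no coplanar neighbors across its seven creases.
The arguments of the $X_i$ lie between those of $B_0$ and $B_2$, and $|X_i|^2=\xi_i^2+\tau_0<|OO'|^2$.
Hence the $X_i$ are interior to the triangle $OB_0B_2$, and so to the tetrahedron.

In Step~2, the modulus strictly increases from $Y_+$ to $B_1$ and from $Y_-$ to $B_3$.
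One segment is a nontrivial rotation of the other about $O'$.
So they are disjoint, and they meet the triangle $O'Y_+Y_-$ only at $Y_\pm$.
The remaining four triangles join these segments to $B_0$ and $B_2$, so they meet the tetrahedron only in its edges $B_0Y_\pm$ and $B_2Y_\pm$.
Thus the core is embedded.
Since $\zeta$ is not real, the triangles at $Y_+B_1$ are not coplanar, and neither are those at $Y_-B_3$.

Finally, suppose the two triangles at one of the creases $B_0Y_\pm$, $B_2Y_\pm$ were coplanar.
As the core is embedded, $f$ would agree on both with one isometric embedding of $\R^2$.
Let $Z$ be the image of $(0,0)$ under that embedding.
One triangle has a side on the $x$-axis, which shows that $Z$ lies in the plane of Step~1 with $|OZ|=\sqrt{\tau_0}$.
The other has a side on the $y$-axis, which shows that $Z$ lies in the plane of Step~2 with $|O'Z|=\sqrt w$.
These planes meet in the line $OO'$.
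So $|OO'|=\sqrt w\pm\sqrt{\tau_0}$, contradicting $|OO'|^2=w+\tau_0$.
\end{proof}

\begin{lemma}[The Core Cannot Open]\label{lem:core}
Place the eight vertices of the core near their positions in $f$, with every edge length within $\eta$ of its length in the paper.
Then $D\le D_0+O(\eta)$.
If $\eta=0$ and $D\ge D_0$, the placement is congruent to that of $f$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:core-embedded}, the five tetrahedra
\[
Y_+Y_-B_2X_1,\quad Y_+Y_-X_1X_2,\quad Y_+Y_-X_2B_0,\quad B_0B_2Y_+B_1,\quad B_0B_2Y_-B_3
\]
are nondegenerate in $f$.
In each, the last vertex is joined to the other three by edges, so it is locally a smooth function of their positions and of three edge lengths.
Starting from the triangle $Y_+Y_-B_2$, the placement is thus, up to congruence, a smooth function of the edge lengths and of $\tau=Q^2-|Y_+-Y_-|^2/4$.
With exact edge lengths it is the family constructed above.
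Both claims now follow from~\eqref{eq:D}, since $\tau_0$ is a strict local minimum of $\Gamma$.
\end{proof}

\subsubsection{Collar Gadget}
In the paper we use the coordinates $[p_1,p_2]=\frac12(p_1+p_2,\ p_2-p_1)$, in which squared length is $\frac12(p_1^2+p_2^2)$.
In space we use linear coordinates $[p_1,p_2,p_3]$ in which squared length is
\[
\tfrac12\bigl((1-w)(p_1^2+p_2^2)+wp_3^2\bigr).
\]
The maps $[p_1,p_2]\mapsto[-p_2,p_1]$ and $[p_1,p_2,p_3]\mapsto[-p_2,p_1,-p_3]$ are isometries of order $4$.
The first sends $\vec b_0=[1,1]$ successively to $\vec b_1,\vec b_2,\vec b_3$.
The tetrahedron $B_0B_1B_2B_3$ has sides $\sqrt2$ and diagonals $2q$, so we can choose the coordinates with
\[
B_0=[1,1,1],\quad B_1=[-1,1,-1],\quad B_2=[-1,-1,1],\quad B_3=[1,-1,-1].
\]
Put $\nu=\sqrt{(1-w)(1+9w)}$ and $\mu=4w/(1-w+\nu)$, so that $0<\mu<1$.
Define
\[
\vec a_0=[\,1+\mu\nu,\ 3+3(1-w)\mu\,],\qquad A_0=[\,1-\mu,\ 3+3\mu,\ 3\,],
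\]
and obtain $\vec a_j$ and $A_j$ by applying the two isometries $j$ times.

The \emph{collar} consists of the eight triangles $\vec b_{j-1}\vec a_j\vec b_j$ and $\vec b_j\vec a_j\vec a_{j+1}$.
Both bracket coordinates of $\vec a_0$ exceed $1$, so these triangles are all counterclockwise.
Together with the core they therefore triangulate the square $M=\vec a_0\vec a_1\vec a_2\vec a_3$.
This is the pattern $G$; it has $13+4+8=25$ creases.

We set $f(\vec a_j)=A_j$ and check the edge lengths, using $\nu^2+9(1-w)^2=10(1-w)$.
In the paper and in space alike, the edges $\vec a_0\vec b_0$ and $\vec a_0\vec b_3$ have squared length
\[
\tfrac12m^2+3m(1-w)\mu+5(1-w)\mu^2 ,
\]
with $m=2$ and $m=4$ respectively.
For the boundary edges,
\begin{align*}
|A_0-A_1|^2&=(1-w)(10+16\mu+10\mu^2)+18w,\\
|\vec a_0-\vec a_1|^2&=10+2\mu\nu+(1-w)(18\mu+10\mu^2).
\end{align*}
The difference is $8w-2\mu(1-w+\nu)=0$.
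So $f$ is a configuration of $G$.

The collar is a twisted variant of a prism tensegrity~\cite{CT}, and the next lemma is an application of Connelly's stress energy~\cite{Connelly82}.
For arbitrary points $A_j,B_j\in\R^3$, let
\[
E=\frac\mu2\sum_j|A_j-A_{j+1}|^2+(2+\mu)\sum_j|A_j-B_j|^2-(1+2\mu)\sum_j|A_j-B_{j-1}|^2 .
\]
What matters for us is that the boundary edges have a positive coefficient.

\begin{lemma}[The Collar Cannot Close]\label{lem:collar}
There are constants $c_1$ and $c_2>0$ such that
\[
\Phi=E+c_1\sum_j|B_j-B_{j+1}|^2+c_2D
\]
is nonnegative for all placements of the eight points, and vanishes for $f$.
For given $B_j$, exactly one choice of the $A_j$ has $\Phi=0$.
\end{lemma}
\begin{proof}
The part of $E$ that is quadratic in the $A_j$ is $\frac\mu2\sum|A_j-A_{j+1}|^2+(1-\mu)\sum|A_j|^2$, which is positive definite.
For given $B_j$, the function $E$ thus has a unique minimizer, characterized by
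\begin{equation}\label{eq:equilibrium}
A_j=\frac\mu2(A_{j-1}+A_{j+1})+(2+\mu)B_j-(1+2\mu)B_{j-1}.
\end{equation}
The minimum value is one quadratic form applied to each Cartesian coordinate of the $B_j$ and summed.
It is invariant under translations, so it is a linear combination of their squared distances.
By cyclic symmetry it equals $-c_1\sum|B_j-B_{j+1}|^2-c_2D$ for some $c_1,c_2$.
Hence $\Phi\ge0$, with equality exactly when~\eqref{eq:equilibrium} holds.

For $f$ we have $A_1+A_3=[0,0,-6]$, so~\eqref{eq:equilibrium} holds for $j=0$, and by symmetry for all $j$.
In the unfolded state it fails, since it would make the first bracket coordinate of $\vec a_0$ equal to $1-\mu$.
The two states have the same edge lengths, so in the unfolded state $0<\Phi=c_2(8-D_0)=8wc_2$.
\end{proof}

\subsection{The Proof (Assembly)}
\begin{lemma}\label{lem:embedded}
The configuration $f$ is embedded, and no two triangles sharing a crease are coplanar.
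\end{lemma}
\begin{proof}
Let $\beta_0,\dots,\beta_3$ be barycentric coordinates with respect to $B_0,\dots,B_3$.
At $A_j$ they are
\[
(\beta_j,\beta_{j+1},\beta_{j+2},\beta_{j+3})=\bigl(2+\tfrac\mu2,\ \mu,\ -\tfrac\mu2,\ -1-\mu\bigr).
\]
Write $T_j=B_{j-1}A_jB_j$ and $U_j=B_jA_jA_{j+1}$.
The plane of $T_j$ is the zero set of $L_j=\beta_{j+1}+2\beta_{j+2}$.

First we show that the collar is embedded.
We have $L_j(A_{j-1})<0<L_j(A_{j+1})$.
So $U_{j-1}$ and $U_j$ lie on opposite sides of the plane of $T_j$, and each touches it only in the edge it shares with $T_j$.
These three triangles thus meet only as they do in the paper, and there are no coplanar neighbors across the eight creases inside the collar.
Up to symmetry, five pairs remain.
The sign of $\beta_2$ weakly separates $T_0$ from each of $T_1,T_2,U_1$, and the sign of $\beta_1$ weakly separates $U_2$ from each of $T_0,U_0$.
No barycentric coordinate vanishes at an $A_j$.
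So these pairs can meet only in the parts spanned by their $B$-vertices, where they meet as in the paper.

Next we separate the collar from the core.
Let $K$ be the open convex set on which $\beta_0,\beta_1,\beta_2$ and $L_1$ are all positive.
The collar avoids $K$, because
\[
\beta_0\le0\text{ on }T_2,U_1;\quad
\beta_1\le0\text{ on }T_3,U_2;\quad
\beta_2\le0\text{ on }T_0,U_3;\quad
L_1\le0\text{ on }T_1,U_0 .
\]
To locate $Y_\pm$, rotate the complex coordinate of Step~2 so that $B_1=q-i\sqrt{2w}$ and $B_3=-q-i\sqrt{2w}$.
Put $k=(1-Q)/(1+w)$, so that $0<k<\frac13$ and $\zeta=1-k+ik\sqrt w$.
From $Y_+=\zeta B_1$ and $Y_-=\zeta B_3$ we obtain
\[
\renewcommand{\arraystretch}{2.1}
\begin{array}{c|ccc}
 &\beta_0=\beta_2&\beta_1&\beta_3\\\hline
Y_+&\dfrac k2\Bigl(1+\dfrac q{\sqrt2}\Bigr)&1-k-\dfrac{k(1-3w)}{2\sqrt2\,q}&-\dfrac{k(1+w)}{2\sqrt2\,q}\\
Y_-&\dfrac k2\Bigl(1-\dfrac q{\sqrt2}\Bigr)&\dfrac{k(1+w)}{2\sqrt2\,q}&1-k+\dfrac{k(1-3w)}{2\sqrt2\,q}
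\end{array}
\]
Since $w<0.04$ and $q>0.979$, every entry except $\beta_3(Y_+)$ is positive.
Moreover $\beta_2(Y_+)>0.84k$ and $\beta_3(Y_+)>-0.38k$.
So $L_1$ and $L_2$ are positive at $Y_+$, and every $L_j$ is positive at $Y_-$.
This shows that the triangles at each crease $B_{j-1}B_j$ are not coplanar, and that $Y_\pm\in K$.
The $B_j$ lie in the closure of $K$, so $X_1,X_2\in K$ by Lemma~\ref{lem:core-embedded}.
Every point of the core off its boundary therefore lies in $K$, and so is not on the collar.
Lemma~\ref{lem:core-embedded} covers the core itself.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:locked}]
By Lemma~\ref{lem:embedded}, $f$ is embedded and nonplanar, and Lemma~\ref{lem:stiff} applies to it.
Fix a refinement $G'$ and let $g$ be a configuration of $G'$ close to $f$.
Evaluate $D$ and $\Phi$ at the images under $g$ of the vertices of $G$, and let $s$ be the total slack of the four sides of the square.

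Every crease of $G$ has slack $O(s^2)$.
All edges of the core are creases of $G$, so Lemma~\ref{lem:core} gives $D\le D_0+O(s^2)$.
If $\ell$ is the side length of the square, then $\sum|A_j-A_{j+1}|^2\le4\ell^2-\ell s$.
Comparing $\Phi$ with its value $0$ at $f$, Lemma~\ref{lem:collar} gives
\[
0\ \le\ \Phi\ \le\ -\frac{\mu\ell}{2}\,s+c_2(D-D_0)+O(s^2)\ \le\ -\frac{\mu\ell}{2}\,s+O(s^2).
\]
Since $s\ge0$ and $s\to0$ as $g\to f$, we conclude that $s=0$ for all $g$ close enough to $f$.

By Lemma~\ref{lem:stiff}, $g$ is then a configuration of $G$ itself, so $0\le\Phi=c_2(D-D_0)$.
By Lemma~\ref{lem:core}, after an isometry of space, $g$ agrees with $f$ on the core.
In particular $D=D_0$ and $\Phi=0$.
By the uniqueness in Lemma~\ref{lem:collar}, $g$ also agrees with $f$ at the four corners $\vec a_j$, and hence everywhere.
\end{proof}

\section{Conclusion}
On convex paper with at least four boundary vertices, a triangulated pattern can always leave the unfolded state, with any pop assignment (Theorems~\ref{thm:sheets} and~\ref{thm:generic}).
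The optional-crease problem, which is NP-hard in general~\cite{hard}, is thus trivial for these patterns.
On the other hand, there is a folded state of a square that no finite set of creases can reach (Theorem~\ref{thm:locked}).
The rolling creases of~\cite{DM,DDMO} therefore cannot be replaced by hinges.

Several questions remain.
Our locked state depends on an exact balance between its two gadgets, and we do not know whether generic embedded states can always be reached with extra creases.
Our method does not apply to flat foldings, which can always be folded once more along a line and so are never locked in our sense; we do not know whether they can all be reached.
Finally, we do not know whether it is decidable if a given folded state can be reached with finitely many extra creases.

\end{document}
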